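# Sharp Sobolev and Korn extension exponents for both phases of the Poisson Boolean model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $1\le r<p<\infty$ for which the infinite cluster of the Poisson Boolean model admits extension operators $W^{1,p}\to W^{1,r}$ that are bounded uniformly in the scale. We do the same for the unbounded component of the complement of the subcritical model. The results hold in every dimension $d\ge2$, for gradients and for symmetric gradients, and they decide the endpoint cases.

## 1. Introduction

Let $X$ be a Poisson process of intensity $\lambda$ in $\mathbb R^d$, $d\ge2$. Put $B_x=B(x,1)$ and $V=\mathbb R^d\setminus\bigcup_{x\in X}\overline{B_x}$. Let $\lambda_c$ be the critical intensity for percolation of the balls. We consider two random domains.

* **Occupied phase:** $\lambda>\lambda_c$, and $P$ is the unbounded component of $\bigcup_{x\in X}B_x$.
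* **Vacant phase:** $0<\lambda<\lambda_c$, and $P$ is the unbounded component of $V$.

Let $D$ be either the gradient $\nabla$ of scalar functions or the symmetric gradient $\nabla^{\rm sym}$ of vector fields. Fix a bounded open set $Q\ni0$. Compactness arguments in homogenization use an extension operator $U$ such that, for $u\in W^{1,p}(P)$ vanishing outside $mQ$,

$$\Big(m^{-d}\int_{mQ}|DUu|^r\Big)^{1/r}\le C\Big(m^{-d}\int_P|Du|^p\Big)^{1/p}\tag{1}$$

with $C$ independent of $m$.

### Previous results

Extension with loss of integrability goes back to Zhikov's work on disjoint random inclusions; see [JKO]. For the Boolean model, the best result I know is due to Heida [H1, Theorem 1.18]. It gives (1) in the occupied phase, for both choices of $D$, when

$$p>d\quad\text{and}\quad \frac pr>\frac{p+2}2 .$$

This excludes $p=2$ and forces $r<2$. The sequel [H3] gives sufficient moment conditions for general stationary Lipschitz domains.

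The vacant phase is left open in [H1]. Lacking an extension operator, Heida, Jahnel and Vu [HJV] homogenize a regularized geometry for $\lambda<\lambda_c$. They remark that [H1] suggests that $p>2$ is needed. I know of no earlier sharp condition in either phase.

### The result

Define $\Theta$ by the following table.

| | $D=\nabla$ | $D=\nabla^{\rm sym}$ |
|---|---|---|
| occupied | $\max\left\{\frac{d+2-p}{2},\frac{p+d+2}{d+3},\frac{2p+2}{d+3}\right\}$ | $\max\left\{\frac{d+2}{2},\frac{2p+2}{d+3}\right\}$ |
| vacant | $\max\left\{\frac{2d+1-p}{2},\frac{2d+1}{d+2},\frac{p+2}{d+2}\right\}$ | $\frac{p+2d+1}{2}$ |

**Theorem.** In each of the four cases there is almost surely a linear operator $U$, independent of $p$, $r$ and $Q$, with $Uu=u$ on $P$. For $1\le r<p<\infty$ the following hold almost surely.

**(i)** Suppose $p/r>\Theta$. There are a deterministic $C$ and a random $m_0<\infty$ such that, for all $m\ge m_0$ and $u\in W^{1,p}(P)$, we have $Uu\in W^{1,r}_{\rm loc}(\mathbb R^d)$ and

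$$\Big(m^{-d}\int_{mQ}|DUu|^r\Big)^{1/r}\le C\Big(m^{-d}\int_{P\cap(mQ)^+}|Du|^p\Big)^{1/p}.$$

Here $(mQ)^+$ is the $C\log m$-neighbourhood of $mQ$. If $u$ vanishes outside $mQ$, then $Uu$ vanishes outside $(mQ)^+$, and the left integral may be taken over $\mathbb R^d$.

**(ii)** Suppose $p/r\le\Theta$. There are $u_m\in W^{1,p}(P)$, vanishing outside $mQ$, with $m^{-d}\int_P|Du_m|^p\le1$, such that all extensions $v_m\in W^{1,r}_{\rm loc}(\mathbb R^d)$ of $u_m$ satisfy

$$m^{-d}\int_{mQ}|Dv_m|^r\to\infty .$$

Applying (i) to a ball containing $Q$ gives (1) for all $m\ge1$ with a random constant, as in [H1]. So **(1) is achievable if and only if $p/r>\Theta$**, and nonlinear extensions do no better than linear ones.

For $p=2$ and $D=\nabla$, the admissible cases are exactly:

* the occupied phase with $d=2$ and $r<5/3$;
* the occupied phase with $d=3$ and $r<4/3$;
* the vacant phase with $d=2$ and $r<4/3$.

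For $p=2$ and $D=\nabla^{\rm sym}$, (1) fails in both phases and in every dimension, even for $r=1$.

In the plane, $\lambda<\lambda_c$ is the whole regime in which $V$ percolates [ATT]. For $d\ge3$ we make no claim about $V$ when $\lambda\ge\lambda_c$. Subcriticality enters only through Lemma 1.

### Method

Near-degeneracies of the geometry come from sets of at most $d+1$ centres whose circumradius is close to $1$. We bound the local extension constant by the optimal power of this closeness, up to factors with all moments finite. In the occupied phase, the estimate reduces to two balls. In the vacant phase, semiconcavity shows that the domain is locally an affine image of a uniformly star-shaped set, however many balls meet.

The constructions are of Whitney type. The use of measure density in Section 4 is in the spirit of [HKT]. For $p=2$, the energy scalings of narrow necks used in Section 5 are familiar from Halperin, Feng and Sen [HFS].

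## 2. Reduction to a local estimate

Constants $c,C$, and those implicit in $\lesssim$, are deterministic. They may depend on $d,p,r,\lambda,Q$. Write $\square_z=z+[0,1)^d$. Let $\mathcal R=\ker D$ be the space of constants or of infinitesimal rigid motions. Put $\iota=0$ for $D=\nabla$ and $\iota=1$ for $D=\nabla^{\rm sym}$.

### 2.1 Exponents

Let $1/q=1/r-1/p$, and set

$$\begin{aligned}
\text{occupied:}&\quad a=\tfrac dp-1, && b=2-\tfrac{d+1}r,\\
\text{vacant:}&\quad a=\tfrac{2d-1}p-1+2\iota, && b=1-\tfrac dr .
\end{aligned}$$

Let $\kappa=a_++b_+=\max\{0,a,b,a+b\}$, except in the occupied symmetric case, where $\kappa=\max\{a_++b_+,\,d/p\}$. Then

$$p/r>\Theta\iff q\kappa<2.\tag{2}$$

This follows by rearranging each inequality and discarding the redundant ones. In the occupied symmetric case, $\frac{p+d+2}{d+3}$ never exceeds the maximum in the table. In the vacant symmetric case, $qa<2$ forces $r<q<2$, hence $b<0$.

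### 2.2 Quoted facts

We use the Mecke formula, the Harris inequality and ergodicity for Poisson processes [LP], together with the following results.

**(F1)** (Poincaré and Korn.) Let $B$ be a ball of fixed radius, $\Pi$ the $L^2(B)$-projection onto $\mathcal R$, and $1<p<\infty$. Then $\|u-\Pi u\|_{W^{1,p}(B)}\lesssim\|Du\|_{L^p(B)}$.

**(F2)** Let $\Omega$ have diameter at most $4d$ and be star-shaped with respect to every point of a unit ball. If $1<p<\infty$ and $g\in L^p(\Omega)$ has mean zero, then $\|g\|_{L^p}\le C(d,p)\|\nabla g\|_{W^{-1,p}}$. This is the dual form of Bogovskiĭ's theorem [G, Lemma III.3.1]. It implies Poincaré's inequality with a uniform constant.

**(F3)** Let $\lambda>\lambda_c$, and join points of $X\cap[-n,n]^d$ at distance less than $2$. With probability at least $1-Ce^{-cn}$, this graph has a component coming within distance $2$ of every face, and no other component of diameter greater than $n/4$. See [PP] and [Pe, Proposition 10.13].

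**(F4)** Let $\lambda<\lambda_c$. The probability that a component of $V^c$ meeting a given unit cube has diameter greater than $n$ is at most $Ce^{-cn}$. See [MR, DRT].

### 2.3 Connectivity

**Lemma 1.** In both phases there is a random integer $N\ge100d$ with $\mathbb P(N>n)\le Ce^{-cn}$ and the following property. For every integer $n\ge N$, the set $P\cap B(0,n)$ is nonempty and lies in one component of $P\cap B(0,4dn)$.

*Proof. Occupied phase.* Let $N_1\ge100$ be minimal such that the event in (F3) holds for all $n\ge N_1$. The large components for $n\ge N_1$ are nested, so they belong to the infinite cluster. A centre of the infinite cluster in $[-n/2,n/2]^d$ lies in a component of diameter at least $n/2-2>n/4$, hence in the large one. Take $N=4dN_1$.

*Vacant phase.* Let $N_1\ge100$ be minimal such that, for all $n\ge N_1$, every component of $V^c$ meeting $\overline B(0,2n)$ has diameter at most $n$. By (F4), $N_1$ has an exponential tail.

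The *outer boundary* of a compact connected set $K$ is the boundary of the unbounded component of its complement. It is connected, by unicoherence of $\mathbb R^d$, and its convex hull contains $K$.

Fix $n\ge N_1$. Take the union of $\overline B(0,2n)$ and the components of $V^c$ meeting it, and let $K$ be a sufficiently thin closed neighbourhood of this union. Its outer boundary $\Sigma$ is a connected subset of $V\cap B(0,4n)$.

Suppose the component $G$ of $V$ containing $\Sigma$ were bounded. The outer boundary of $\overline G$ would lie in a component of $V^c$ whose convex hull contains $B(0,2n)$. That component would have diameter $\Delta\ge4n$ and lie in $\overline B(0,\Delta)$. This contradicts the definition of $N_1$ at scale $\lceil\Delta/2\rceil$. So $G$ is unbounded.

Every path from $B(0,2n)$ to infinity meets $\Sigma$ before leaving $B(0,4n)$. This proves uniqueness of the unbounded component, and the lemma with $N=4dN_1$. ∎

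### 2.4 Near-degenerate configurations

Almost surely, every $S\subset X$ with $2\le|S|\le d+1$ is affinely independent. Let $o_S$ be its circumcentre in its affine hull and $\alpha_S$ its circumradius. Put

$$\ell_S=\min\{1,|\alpha_S^2-1|^{1/2}\}.$$

Write a $k$-tuple as $x_i=o+\alpha\xi_i$, where the shape $\xi$ has circumcentre $0$ and circumradius $1$. Translation invariance and scaling give

$$dx_1\cdots dx_k=do\;\alpha^{d(k-1)-1}d\alpha\;\mu_k(d\xi).\tag{3}$$

The measure $\mu_k$ is finite, since the tuples with $|o|,\alpha\le1$ form a bounded set. It is positive on nonempty open sets of shapes. By (3), almost surely all $\ell_S$ are positive.

Let $R=20dN$. With $S,S'$ ranging over subsets of $X\cap B(0,R)$, and $\min\emptyset=1$, define

$$\ell_*=\min_S\ell_S,\qquad
\hat\ell=\min\Big\{\ell_*,\min_{S\ne S',\ |S|=|S'|=2}\ell_S\ell_{S'}\Big\},$$

$$T=R+\#(X\cap B(0,R))+\log(1/\ell_*).$$

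**Lemma 2.** We have $\mathbb E\hat\ell^{-\gamma}<\infty$ for $0<\gamma<2$, and all moments of $T$ are finite.

*Proof.* First replace $R$ by a deterministic $n$, and call the resulting variable $\hat\ell(n)$. By Mecke's formula and (3), $\mathbb E\sum_S\ell_S^{-\gamma}\le Cn^C$.

Two distinct pairs share at most one point, and

$$\sup_x\int_{B(0,n)}\ell_{\{x,x'\}}^{-\gamma}\,dx'\le Cn^d .$$

Integrating first over an unshared point of each pair gives $\mathbb E\sum_{S\ne S'}(\ell_S\ell_{S'})^{-\gamma}\le Cn^C$, where the sum is over pairs. Hence $\mathbb E\hat\ell(n)^{-\gamma}\le Cn^C$.

For $\gamma<\gamma'<2$, Hölder's inequality and Lemma 1 now give

$$\mathbb E\hat\ell^{-\gamma}\le\sum_n\big(\mathbb E\hat\ell(n)^{-\gamma'}\big)^{\gamma/\gamma'}\,\mathbb P(R=n)^{1-\gamma/\gamma'}<\infty .$$

In particular $\log(1/\ell_*)$ has all moments. The same decomposition handles the number of points. ∎

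We write $F\preceq G$ for $F\le CT^CG$. Sections 3 and 4 prove the following statement.

**Proposition 3.** There are linear operators $U^\varepsilon$, $0<\varepsilon\le1$, defined without reference to $p$, $r$ or the origin, with the following properties for $1<r<p<\infty$ and $u\in W^{1,p}(P)$.

* $U^\varepsilon u\in W^{1,p}_{\rm loc}(\mathbb R^d)$. As $\varepsilon\to0$, it converges a.e. to a function $Uu$ that equals $u$ on $P$.
* On $\square_0$, the function $U^\varepsilon u$ depends only on $u|_{P\cap B(0,R)}$.
* With $A=\|Du\|_{L^p(P\cap B(0,R))}$, uniformly in $\varepsilon$,

$$\|DU^\varepsilon u\|_{L^r(\square_0)}\preceq\hat\ell^{-\kappa}A.\tag{4}$$

### 2.5 Proof of Theorem (i)

The condition $p/r>\Theta$ is open in $r$, so by Hölder's inequality we may assume $r>1$.

Fix a ball. By (4), its translates and (F1), there are $\Lambda_\varepsilon\in\mathcal R$ such that $U^\varepsilon u-\Lambda_\varepsilon$ is bounded in $W^{1,r}$ of that ball. A subsequence converges weakly and a.e. Since $U^\varepsilon u$ converges a.e., the affine maps $\Lambda_\varepsilon$ converge along this subsequence. Hence $Uu\in W^{1,r}_{\rm loc}$, and (4) holds for $U$.

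We thus have stationary fields $K_z,R_z$, $z\in\mathbb Z^d$, with

$$\|DUu\|_{L^r(\square_z)}\le K_z\|Du\|_{L^p(P\cap B(z,R_z))}.$$

By (2) and Lemma 2, $\mathbb EK_0^{q'}<\infty$ for some $q'>q$.

By Borel–Cantelli, $R_z\le C\log(2+|z|)$ for all but finitely many $z$. So for large $m$, every ball $B(z,R_z)$ meeting $mQ$ lies in $(mQ)^+$. This proves the support statement.

Put

$$H_w=\sum_zK_z^r\,\mathbf 1\{\square_w\cap B(z,R_z)\ne\emptyset\},\qquad A_w=\|Du\|_{L^p(P\cap(mQ)^+\cap\square_w)}.$$

The inequalities of Minkowski and Hölder, with the exponential tail of $R_0$, give $\mathbb EH_0^{q/r}<\infty$. Sum the local estimates over all $z$ for which $B(z,R_z)$ meets $mQ$. Since $r<p$,

$$\sum_z\int_{\square_z}|DUu|^r\le\sum_wH_wA_w^r\le\Big(\sum_{|w|\le Cm}H_w^{q/r}\Big)^{r/q}\|Du\|_{L^p(P\cap(mQ)^+)}^r .$$

By the ergodic theorem, the last sum is at most $Cm^d$ for large $m$. This proves both versions of the estimate. ∎

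## 3. Proposition 3 in the occupied phase

Let $\delta_x=\operatorname{dist}(\cdot,B_x)$. For a pair $S=\{x,x'\}$ let $\delta_S=\max(\delta_x,\delta_{x'})$. We use the convention $0/0=0$.

**Lemma 4 (two balls).** Let $1<r<p$ and $S=\{\alpha e_d,-\alpha e_d\}$. Put $\ell=\ell_S$ and $L=1+\log(1/\ell)$. For $v\in W^{1,p}(B(0,4))$ let $J=\|v/\delta_S\|_{L^r(B(0,2))}$.

(a) If $\alpha>1$, then $J\lesssim L^2\ell^{-\kappa}\|v\|_{W^{1,p}(B(0,4))}$.

(b) If $\alpha<1$ and $v=0$ on the intersection of the two balls, then

$$J+\|v\|_{L^p(B(0,4))}\lesssim L^2\ell^{-\kappa}\|Dv\|_{L^p(B(0,4))}.$$

*Proof.* If $\alpha\ge\sqrt2$, then $\delta_S\ge\sqrt2-1$ and (a) is immediate.

If $\alpha\le1/2$, each ray from $0$ leaves the intersection at a radius $t_0\in[1/2,1]$. Beyond that radius, convexity gives $\delta_S\ge(|y|-t_0)/2$. Hardy's inequality on rays yields $J\lesssim\|\nabla v\|_{L^r(B(0,2))}$. Since $v=0$ on $B(0,1/2)$, (F1) gives (b).

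Assume now $1/2<\alpha<\sqrt2$, so that $\ell^2=|\alpha^2-1|$.

*Step 1: reduction to the midplane.* Write $y=(y',t)$ and $\beta=|y'|^2+\alpha^2-1$. On $B(0,2)$,

$$\delta_S\gtrsim(\beta+2\alpha|t|+t^2)_+ .$$

On a vertical line with $\beta>0$, the right side is at least $\beta+|t|$. On a line with $\beta<0$, the intersection of the balls is an interval $|t|<t_0$. There $v$ vanishes, and outside it the right side is at least $|t|-t_0$. Hardy's inequality in $t$, applied to $v-v(y',0)$, gives

$$J^r\lesssim\int_{B(0,2)}|\nabla v|^r+\int_{\{|y'|<2,\ \beta>0\}}|v(y',0)|^r\beta^{1-r}\,dy'.\tag{5}$$

*Step 2: dyadic decomposition.* For $\sigma\le4$, let $v_\sigma$ be the mean of $v$ on $B(0,\sigma)$, and let $g(\sigma)=\sigma^{1-d/p}\|\nabla v\|_{L^p(B(0,\sigma))}$. The scaled trace and Poincaré inequalities give, for $\sigma/2\le\sigma'\le\sigma$,

$$\Big(\sigma^{1-d}\int_{|y'|<\sigma}|v(y',0)-v_\sigma|^p\,dy'\Big)^{1/p}+|v_\sigma-v_{\sigma'}|\lesssim g(\sigma).\tag{6}$$

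In case (b), first consider the ring $y'=(\ell+\tau)\omega$, with $0<\tau<\ell/2$ and $|\omega|=1$. There $\beta\ge2\ell\tau$. Join $(y',0)$ to $((\ell-\tau)\omega,0)$, where $v$ vanishes, by a semicircle of radius $\tau$ in the plane spanned by $\omega$ and $e_d$. Integration along this semicircle gives, for almost every $y'$,

$$|v(y',0)|^r\lesssim\tau^r\int_0^\pi|\nabla v|^r\,d\theta.$$

The volume element is comparable to $\ell^{d-2}\tau\,d\tau\,d\theta\,d\omega$. So the ring contributes to (5) at most

$$C\ell^{1-r}\int_{B(0,2\ell)}|\nabla v|^r\lesssim\big(\ell^{-b}g(2\ell)\big)^r.$$

Everywhere else in the last integral of (5), in both cases, $\beta\gtrsim\ell^2+|y'|^2$. Split this region at the radii $\sigma=2^j\ell$, $j\ge0$, into $O(L)$ pieces. By (6), the piece with outer radius $\sigma$ contributes at most $C\sigma^{d+1-2r}(|v_\sigma|+g(\sigma))^r$. Since $d+1-2r=-br$,

$$J+\|v\|_{L^p(B(0,4))}\lesssim L\sup_{\ell\le\sigma\le4}\sigma^{-b}\big(|v_\sigma|+g(\sigma)\big).\tag{7}$$

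*Step 3: the averages.* In case (a), telescope (6) downwards from radius $4$. This gives $|v_\sigma|+g(\sigma)\lesssim L\ell^{-a_+}\|v\|_{W^{1,p}(B(0,4))}$, and (a) follows from (7).

In case (b), $v$ vanishes on the disc $\{|y'|<\ell,\ t=0\}$, so $|v_\ell|\lesssim g(\ell)$ by (6). Telescoping upwards gives

$$|v_\sigma|+g(\sigma)\lesssim L\sup_{\ell\le\tau\le\sigma}g(\tau).$$

Put $E=\|Dv\|_{L^p(B(0,4))}$. If $D=\nabla$, then $g(\tau)\lesssim\ell^{-a_+}E$ and we are done.

If $D=\nabla^{\rm sym}$, (F1) gives a skew matrix $W$ with $\|\nabla v-W\|_{L^p(B(0,4))}\lesssim E$. Apply (6) at radius $\ell$ to $v-Wy$, which equals $-Wy$ on the disc. A skew matrix is determined by its restriction to a hyperplane, so $\ell|W|\lesssim\ell^{1-d/p}E$. Therefore $g(\tau)\lesssim\tau\ell^{-d/p}E$ for $\tau\ge\ell$. The right side of (7) is then at most

$$CL^2\ell^{-d/p}\max(1,\ell^{1-b})E=CL^2\max(\ell^{-d/p},\ell^{-a-b})E.\qquad∎$$

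### The operator

Let $X_\infty=X\cap P$. For $x\in X_\infty$, let $\Pi_x$ be the projection in (F1) for $B_x$. Let $E_x$ be extension from $B_x$ by radial reflection and a fixed cutoff. Set

$$u_x=\Pi_xu+E_x(u-\Pi_xu).$$

Then $u_x=u$ on $B_x$, and

$$\|u_x-\Pi_xu\|_{W^{1,p}(\mathbb R^d)}\lesssim\|Du\|_{L^p(B_x)}.\tag{8}$$

With $\delta=\operatorname{dist}(\cdot,P)$ and sums over $X_\infty$, define

$$w_x=(2\delta+\varepsilon-\delta_x)_+,\qquad w=\sum_xw_x,\qquad U^\varepsilon u=\frac1w\sum_xw_xu_x .$$

The sums are locally finite, each $w_x$ is $3$-Lipschitz, and $w\ge\delta+\varepsilon$. Hence $U^\varepsilon u\in W^{1,p}_{\rm loc}$. Outside $\overline P$, the weights converge as $\varepsilon\to0$. At almost every $y\in P$, only balls containing $y$ contribute once $\varepsilon$ is small, and then $U^\varepsilon u(y)=u(y)$. Finally, $|\partial P|=0$.

The terms in $\nabla U^\varepsilon u$ that come from differentiating the weights sum to

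$$w^{-2}\sum_{x,x'}w_{x'}(u_x-u_{x'})\otimes\nabla w_x .$$

Where $w_x,w_{x'}>0$ we have $\delta_{\{x,x'\}}\le2w$. Also, by Lemma 1, only centres in $B(0,3N)$ contribute on $\square_0$. Summing over these centres, we get on $\square_0$

$$|DU^\varepsilon u|\le\sum_x|Du_x|+6\sum_{x\ne x'}\frac{|u_x-u_{x'}|}{\delta_{\{x,x'\}}}.\tag{9}$$

### The estimate

For $S=\{x,x'\}$ put $v_S=u_x-u_{x'}$. Outside $B(o_S,2)$ we have $\delta_S\ge1$.

Suppose first that $S\subset X_\infty\cap B(0,R-4)$ and that its two balls overlap. Then $v_S$ vanishes on their intersection, and $\|Dv_S\|_{L^p}\lesssim A$ by (8). Lemma 4(b) and (8) bound the affine map $\Pi_xu-\Pi_{x'}u$ on $B(o_S,4)$, and hence on $B(0,R)$ at the cost of a power of $R$. Thus

$$\|v_S/\delta_S\|_{L^r(\square_0)}+\|v_S\|_{W^{1,p}(B(0,R))}\preceq\ell_S^{-\kappa}A.\tag{10}$$

Now let $S\subset X_\infty\cap B(0,3N)$ be a pair with disjoint balls. By Lemma 1, they are joined by a chain of at most $T$ distinct balls, consecutive ones overlapping, with centres in $B(0,12dN+1)$. Sum (10) over the links $S'$ of the chain and apply Lemma 4(a). Every link differs from $S$, so

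$$\|v_S/\delta_S\|_{L^r(\square_0)}\preceq\ell_S^{-\kappa}\max_{S'}\ell_{S'}^{-\kappa}A\le\hat\ell^{-\kappa}A.$$

There are at most $T^2$ terms in (9). This proves (4). ∎

## 4. Proposition 3 in the vacant phase

### 4.1 Local geometry

Let $f(y)=\operatorname{dist}(y,X)^2-1$, so that $V=\{f>0\}$. For every point $o$, the function $f(y)-|y-o|^2$ is concave, being an infimum of affine functions. Hence every convex combination satisfies

$$f\Big(\sum\theta_iy_i\Big)\ge\sum\theta_i\big(f(y_i)-|y_i-o|^2\big).\tag{11}$$

Define the local scale

$$\rho(y)=\min\Big\{1,\ \inf_S\big(\ell_S+|y-o_S|\big)\Big\},$$

where $S\subset X$ and $2\le|S|\le d+1$. Only sets $S\subset B(y,3)$ can give a value below $1$. So $\rho$ is positive and $1$-Lipschitz. On $B'=B(0,R-3)$ we have

$$\rho\ge\ell_*,\qquad|\{y\in B':\rho(y)\le\sigma\}|\preceq\sigma^d.\tag{12}$$

Summing over the $O(T)$ dyadic scales between $\ell_*$ and $1$ gives

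$$\int_{B'}\rho^{-d}\preceq1,\qquad\|1/\rho\|_{L^r(B')}\preceq\ell_*^{-b_+}.\tag{13}$$

Call a ball $B(y,t)$ *admissible* if $y\in\overline P$ and $0<t\le\rho(y)/160$.

**Lemma 5.** If $B(y,t)$ is admissible, there is $z\in B(y,t/2)$ with $f(z)\ge t\rho(y)/16\ge10t^2$.

*Proof.* The function $f(z)-2|z-y|^2$ tends to $-\infty$ at infinity. Let $z^*$ maximize it, and put $F=f(z^*)$. Since $f(y)\ge0$,

$$|z^*-y|^2\le F/2.$$

At the maximum, $0$ lies in the convex hull of the gradients $2(z^*-x)-4(z^*-y)$, where $x$ ranges over the points of $X$ nearest to $z^*$. Otherwise some direction would increase all the active functions. By Carathéodory's theorem, there are an affinely independent set $S$ of nearest points and $\bar x\in\operatorname{conv}S$ with

$$z^*-\bar x=2(z^*-y).$$

If $|S|=1$, then $1+F=|z^*-\bar x|^2\le2F$, so $F\ge1$.

If $|S|\ge2$, then $o_S$ is the orthogonal projection of $z^*$ onto the affine hull of $S$. Consequently

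$$|z^*-o_S|^2\le|z^*-\bar x|^2\le2F,\qquad\alpha_S^2-1=F-|z^*-o_S|^2\in[-F,F].$$

Thus $\ell_S+|y-o_S|\le(1+2^{-1/2}+2^{1/2})\sqrt F$.

In both cases $\rho(y)\le4\sqrt F$. Put $\theta=t/(2\sqrt F)\le1$ and $z=y+\theta(z^*-y)$. Then $|z-y|<t/2$, and (11) with $o=y$ gives

$$f(z)\ge\theta F/2=t\sqrt F/4\ge t\rho(y)/16.\qquad∎$$

For an admissible ball $B$, define $\Pi_Bu\in\mathcal R$ as follows. If $D=\nabla$, it is the mean of $u$ on $P\cap B$. If $D=\nabla^{\rm sym}$, it is the rigid motion with the same mean and the same mean skew gradient as $u$ on $P\cap B$. In both cases $\Pi_B$ is the identity on $\mathcal R$.

**Lemma 6.** Let $B=B(y,t)$ be admissible, $\Omega=P\cap B$ and $\rho=\rho(y)$. Then $|\Omega|\gtrsim t^d\rho^{d-1}$, and

$$\|u-\Pi_Bu\|_{L^p(\Omega)}+t\|\nabla(u-\Pi_Bu)\|_{L^p(\Omega)}\lesssim t\rho^{-\iota}\|Du\|_{L^p(\Omega)}.$$

*Proof. Shape.* Take $z$ from Lemma 5. Let $H=\operatorname{conv}(V\cap B)$ and $G=(z+H)/2$. By (11) with $o=y$, we have $f\ge f(z)/2-t^2\ge4t^2$ on $G$. For $w\in V\cap B$ and $w'\in G$, (11) with $o=w$ then gives $f>0$ on the segment $[w,w']$.

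So $V\cap B$ is star-shaped with respect to every point of $G$. It is connected and meets $P$, so it equals $\Omega$.

*Volume.* Lemma 5 gives $\operatorname{dist}(z,X)\ge1+t\rho/48$, hence $B(z,t\rho/48)\subset\Omega$. Since $P$ is connected and unbounded, $\Omega$ also contains a point at distance $3t/4$ from $y$. That point is at distance at least $t/4$ from $z$. The convex hull of this point and the small ball lies in $H$. Therefore

$$|\Omega|\ge|G|=2^{-d}|H|\gtrsim t(t\rho)^{d-1}.$$

*Inequalities.* By John's ellipsoid theorem there is an affine map $\xi\mapsto o+\Gamma\xi$ under which the preimage of $G$ lies between $B(0,1)$ and $\overline B(0,d)$. The preimage of $\Omega$ then satisfies the hypotheses of (F2). Since $G\subset B$ and $G$ contains a ball of radius $t\rho/96$,

$$\|\Gamma\|\le t,\qquad\|\Gamma^{-1}\|\lesssim(t\rho)^{-1}.$$

Thus Poincaré's inequality holds on $\Omega$ with constant $Ct$. This settles $D=\nabla$.

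For vector fields, let $e=\nabla^{\rm sym}u$ and $W=\nabla u-e$. We use the classical distributional identity

$$\partial_kW_{ij}=\partial_je_{ik}-\partial_ie_{jk}.$$

In the variable $\xi$, it expresses the first derivatives of $W$ as linear combinations of first derivatives of $e$. The coefficients are constants of size at most $C\|\Gamma\|\|\Gamma^{-1}\|\lesssim1/\rho$. By (F2), the mean $\overline W$ of $W$ satisfies

$$\|W-\overline W\|_{L^p(\Omega)}\lesssim\rho^{-1}\|e\|_{L^p(\Omega)}.$$

This bounds $\nabla(u-\Pi_Bu)$. Poincaré's inequality then bounds $u-\Pi_Bu$. ∎

Suppose $B_1\subset B=B(y,t)$ are admissible balls of comparable radii. The values of $\rho$ at their centres are then comparable. Apply Hölder's inequality and Lemma 6 to

$$\Lambda=\Pi_{B_1}u-\Pi_Bu=\Pi_{B_1}(u-\Pi_Bu).$$

This gives

$$\sup_B|\Lambda|+t|\nabla\Lambda|\lesssim t^{1-d/p}\rho(y)^{-\iota-(d-1)/p}\|Du\|_{L^p(P\cap B)}.\tag{14}$$

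Put $c_1=1/1600$. A *patch* is a ball $B(y,t)$ with $y\in\overline P$ and $c_1\rho(y)/3\le t\le c_1\rho(y)$.

**Lemma 7.** Any two patches $B_1,B_2\subset B(0,3N)$ satisfy

$$\sup_{B(0,R)}|\Pi_{B_1}u-\Pi_{B_2}u|\preceq\ell_*^{-a_+}A.$$

*Proof.* First consider two intersecting patches with centres in $B'$. Let $y$ be the centre with the larger value of $\rho$. Both patches lie in the admissible ball $B(y,3c_1\rho(y))$ and have radii comparable to its radius. By (14), their projections differ on $B(0,R)$ by at most

$$CR\,\rho(y)^{1-2\iota-(2d-1)/p}A=CR\,\rho(y)^{-a}A.$$

For $\iota=0$ we used that the difference is constant. For $\iota=1$ we used the bound on its gradient.

By Vitali's lemma, $P\cap B(0,12dN)$ is covered by patches $B(y_j,c_1\rho(y_j))$, centred in that set, whose concentric fifths are disjoint. Each fifth contributes at least a constant to $\int_{B'}\rho^{-d}$. By (13), the number of these patches is $\preceq1$.

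By Lemma 1, a chain of distinct patches from this cover joins $B_1$ to $B_2$. Sum along the chain and use $\rho\ge\ell_*$. ∎

### 4.2 The operator

Let $\delta_\varepsilon=\max\{\operatorname{dist}(\cdot,P),\varepsilon\}$. Let $\pi(w)$ be a nearest point of $\overline P$ to $w$; it is unique for almost every $w$. Define the admissible ball

$$B^w=B\big(\pi(w),\ \min\{\delta_\varepsilon(w),\,c_1\rho(\pi(w))\}\big).$$

Fix a nonnegative $\varphi\in C_c^\infty(B(0,1/2))$ with integral $1$, and set

$$U^\varepsilon u(y)=\int\delta_\varepsilon(y)^{-d}\,\varphi\Big(\frac{w-y}{\delta_\varepsilon(y)}\Big)\,(\Pi_{B^w}u)(y)\,dw .$$

The coefficients of $\Pi_{B^w}u$ are locally bounded in $w$, by the volume bound in Lemma 6. So $U^\varepsilon u$ is locally Lipschitz.

At a point outside $\overline P$, its value is independent of $\varepsilon$ for small $\varepsilon$. At $y\in P$, for small $\varepsilon$, the balls involved are $B(w,\varepsilon)\subset P$. Hence $U^\varepsilon u(y)\to u(y)$ at the common Lebesgue points of $u$ and $\nabla u$. Again $|\partial P|=0$.

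### 4.3 The estimate

Let $y\in\square_0$ and $\tau=\delta_\varepsilon(y)\le N+\sqrt d$. For $w\in B(y,\tau/2)$,

$$\tau/2\le\delta_\varepsilon(w)\le3\tau/2,\qquad|\pi(w)-y|\le2\tau .$$

In particular $B^w\subset B(0,3N)$, which proves locality. The kernel has integral $1$ for every $y$, and $D\Pi_{B^w}u=0$. Therefore, for almost every $y$,

$$|DU^\varepsilon u(y)|\lesssim\tau^{-1}\sup_{w,w'\in B(y,\tau/2)}\big|(\Pi_{B^w}u-\Pi_{B^{w'}}u)(y)\big|.\tag{15}$$

*Points with $\tau\le c_1\rho(y)$.* Here $\rho(\pi(w))\ge\rho(y)/2$. So each $B^w$ has radius at least $\tau/2$ and lies in the admissible ball $B(\pi(y),5\tau)$. By (14) and (15),

$$|DU^\varepsilon u(y)|\lesssim\rho(y)^{-\iota-(d-1)/p}h(y),\qquad h=\big(\mathcal M(\mathbf 1_{P\cap B(0,R)}|Du|^p)\big)^{1/p},$$

where $\mathcal M$ is the Hardy–Littlewood maximal operator. Its weak $(1,1)$ bound gives $|\{h>s\}|\lesssim(A/s)^p$. Hence $\|h\|_{L^r(F)}\lesssim|F|^{1/q}A$ for every measurable $F$.

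By (12), the points under consideration with $\sigma/2<\rho\le\sigma$ contribute

$$\preceq\sigma^{d/q-\iota-(d-1)/p}A=\sigma^{\iota-a-b}A\le\ell_*^{-\kappa}A$$

to the $L^r$ norm. There are $O(T)$ relevant dyadic values $\sigma\in[\ell_*,1]$.

*Points with $\tau>c_1\rho(y)$.* Here $\rho(\pi(w))\le(c_1^{-1}+2)\tau$, so every $B^w$ is a patch. Lemma 7 and (15) give

$$|DU^\varepsilon u(y)|\preceq\rho(y)^{-1}\ell_*^{-a_+}A .$$

By (13), these points contribute $\preceq\ell_*^{-a_+-b_+}A$ to the $L^r$ norm.

Since $\hat\ell\le\ell_*$, this proves (4) and completes the proof of Theorem (i). ∎

## 5. Sharpness

### 5.1 Summing local obstructions

A *defect family of order $\gamma$* is a translation-covariant measurable selection of finite tuples from $X$, called defects. Each has a position $o$ and a size $\ell\in(0,1)$. We require three properties.

**(D1)** Each unit cube contains the positions of at most $C$ defects.

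**(D2)** $\mathbb E\sum_{o\in\square_0}\ell^{-2}=\infty$.

**(D3)** Each defect carries a function $u\in W^{1,p}(P)$, vanishing outside $B(o,3)$, with $\|Du\|_{L^p(P)}\le1$. Every $v\in W^{1,r}(B(o,3))$ that agrees with $u$ on $P\cap B(o,3)$ satisfies $\|Dv\|_{L^r(B(o,3))}\gtrsim\ell^{-\gamma}$.

**Lemma 8.** If there is a defect family of order $\gamma\ge2/q$, the conclusion of Theorem (ii) holds.

*Proof.* Consider the defects with $B(o,4)\subset mQ$. By (D2) and the ergodic theorem, applied to truncations, the sum of their $\ell^{-2}$ divided by $m^d$ tends to infinity almost surely.

Select greedily, in order of increasing size, a subfamily with disjoint balls $B(o_j,3)$. By (D1), it retains a fixed fraction of the sum. So $Z_m=\sum_j\ell_j^{-2}$ satisfies $Z_m/m^d\to\infty$. With $u^{(j)}$ from (D3), put

$$u_m=(m^d/Z_m)^{1/p}\sum_j\ell_j^{-2/p}u^{(j)}.$$

Then $\int_P|Du_m|^p\le m^d$. Since $2/p+\gamma\ge2/r$, every extension satisfies

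$$m^{-d}\int_{mQ}|Dv_m|^r\gtrsim(Z_m/m^d)^{1-r/p}\to\infty.\qquad∎$$

Each defect below is built on a set $S$, with $o=o_S$, $\alpha=\alpha_S$ and $\ell=\ell_S<\ell_0$, for a small constant $\ell_0$. We use orthonormal coordinates $y=(y',t)$ centred at $o$.

All points of a defect will lie in $B(o,5/4)$, and $B(o,3/2)$ will contain no other point of $X$. This gives (D1).

We have $\int|\alpha^2-1|^{-1}d\alpha=\infty$ on either side of $1$. By (3) and Mecke's formula, (D2) therefore follows once the conditions on the remaining points hold with probability bounded below.

In (D3) we omit the normalization of $u$. Fix a smooth cutoff $\chi$ that equals $1$ on $B(0,2)$ and has compact support in $B(0,3)$. For vector fields we use $|\partial_tv_d|\le|\nabla^{\rm sym}v|$.

### 5.2 Occupied phase

For any fixed ball $F$ and large $n$, the event

$$X\cap F=\emptyset,\qquad B(0,n)\setminus F\subset P\tag{16}$$

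has positive probability. Indeed, the balls centred in $X\setminus F$ almost surely have an unbounded component, since only finitely many balls were removed. For large $n$, such a component meets the connected set $B(0,n)\setminus F$ with positive probability. These balls also cover that set with positive probability. Both events are increasing and are independent of $X\cap F$, so Harris's inequality proves the claim.

Let $S=\{x,x'\}$, with $x=\alpha e_d$ and $x'=-\alpha e_d$.

**Gaps: orders $b$ and $a+b$.** Require that $\alpha>1$, that $x,x'\in P$, and that $F=B(0,3/2)$ contains no other point of $X$. Both balls protrude from $F$, so (16) gives (D2).

For $\sigma\in\{\ell,1/6\}$, let $u=\mathbf 1_{B_x}\chi(y/\sigma)$, multiplied by $e_d$ in the vector case. This function is smooth on $P$, and $\|Du\|_{L^p}\lesssim\sigma^a$.

For $|y'|<\ell$, the vertical segment across the gap has length $O(\ell^2)$. Along it, any extension $v$, or its component $v_d$, changes by $1$. Hölder's inequality gives

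$$\int|Dv|^r\gtrsim\ell^{d-1}\ell^{2(1-r)}=\ell^{-br}.$$

The two choices of $\sigma$ give the orders $a+b$ and $b$.

**Dangling balls: order $a$, and order $d/p$ for vector fields.** Require that $\alpha<1$, that $x'\in P$, and that $F=B(e_d,5/2)$ contains no other point of $X$. The ball $B_{x'}$ protrudes from $F$, so (16) gives (D2).

The ball $B_x$ meets only $B_{x'}$, and their intersection lies in $B(0,\ell)$. For $\Lambda\in\mathcal R$, the function

$$u=\mathbf 1_{B_x}\big(1-\chi(y/\ell)\big)\Lambda$$

is therefore smooth on $P$. For $\Lambda=1$, or $\Lambda=e_d$, we have $\|Du\|_{L^p}\lesssim\ell^a$. For $\Lambda=y_1e_d-te_1$, we have $\|\nabla^{\rm sym}u\|_{L^p}\lesssim\ell^{d/p}$.

Between $(y',-1)$ and $(y',1)$, for $|y'|<1/2$, the function $v$ or $v_d$ changes by $1$ in the first case and by $y_1$ in the second. So $\|Dv\|_{L^r}\gtrsim1$, which gives the stated orders.

If $q\kappa\ge2$, then $\kappa$ is one of the orders just obtained. By (2) and Lemma 8, (ii) holds in the occupied phase.

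### 5.3 Vacant phase

Let $S$ consist of $d$ points $\alpha\xi_i$ in the hyperplane $\{t=0\}$. Restrict the shape $\xi$ to a neighbourhood of the regular simplices in which

$$\max_i\,y'\cdot\xi_i\ge|y'|/d\qquad\text{for all }y'.$$

This is possible because the regular simplex satisfies the inequality with $d-1$ in place of $d$. Put $h=\alpha^2-1=\pm\ell^2$. Then

$$\min_i|y-\alpha\xi_i|^2-1=h+t^2+|y'|^2-2\alpha\max_i\,y'\cdot\xi_i .$$

Let $\eta=1/(20d)$, $\ell_0<\eta$, and $Z=\{|y'|<4\eta,\ |t|<4\eta\}$. The part $Y$ of $Z$ outside these $d$ closed balls satisfies

$$Z\cap\{3|y'|<h+t^2\}\ \subset\ Y\ \subset\ Z\cap\{|y'|<d(h+t^2)\}\ \subset\ \{|y'|<\eta\}.\tag{17}$$

For both defects below, require that $B(0,10)$ contains no points of $X$ except those of the defect, and that $\partial B(0,5)\subset P$.

These conditions have probability bounded below. Indeed, $\{0\in P\}$ and $\{X\cap B(0,10)=\emptyset\}$ are decreasing events of positive probability. By Harris's inequality, their intersection has positive probability. On it, adding points in $B(0,2)$ leaves $\partial B(0,5)$ connected to infinity in the vacant set.

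**Pockets: order $a$.** Let $h=\ell^2$, and include in the defect one further point

$$x_0\in B\big((1+2\eta)e_d,\ \eta/10\big).$$

This region has fixed volume, so (D2) holds.

The ball $B_{x_0}$ covers $\{t=3\eta,\ |y'|\le\eta\}$, and its closure lies in $\{t>\eta\}$. The axis segment $\{y'=0,\ -5\le t\le\eta\}$ is vacant and meets $\partial B(0,5)$, so it lies in $P$. By (17), so do the two discs $\{t=\pm\eta,\ 3|y'|<\eta^2\}$.

Choose a smooth $\psi$ with $\psi=0$ for $t\le0$, $\psi'=1$ for $t\ge\ell$, and $|\psi''|\lesssim1/\ell$. On $P\cap Z\cap\{t<3\eta\}$ set

$$u=\psi'(t)\quad\text{if }D=\nabla,\qquad u=y_1\psi'(t)e_d-\psi(t)e_1\quad\text{if }D=\nabla^{\rm sym}.$$

Set $u=0$ elsewhere in $P$. By (17) and the choice of $x_0$, this function is smooth on $P$. In the vector case, $\nabla^{\rm sym}u=y_1\psi''(t)\,e_d\otimes e_d$.

In both cases $Du$ is supported where $0\le t\le\ell$ and $|y'|\lesssim\ell^2$, and there $|Du|\lesssim\ell^{2\iota-1}$. Hence

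$$\|Du\|_{L^p}\lesssim\ell^{2\iota-1+(2d-1)/p}=\ell^a .$$

Along vertical segments between the two discs, $v$ changes by $1$, or $v_d$ changes by $y_1$. So $\|Dv\|_{L^r}\gtrsim1$, and the order is $a$.

**Opposite tips: orders $b$ and $a+b$, when $D=\nabla$ and $r>d$.** Let $h=-\ell^2$, with no further point. By (17), $Y$ does not meet $\{|t|\le\ell\}$. Both axis segments $\{y'=0,\ \ell<|t|\le5\}$ lie in $P$.

For $\sigma\in\{\ell,\eta\}$, let $u=\chi(te_d/\sigma)$ on $P\cap Z\cap\{t>0\}$, and $u=0$ elsewhere in $P$. By (17), $u$ is smooth on $P$ and

$$\|\nabla u\|_{L^p}\lesssim\sigma^{-1+(2d-1)/p}=\sigma^a.$$

Since $r>d$, any extension $v$ has a continuous representative. It takes the values $1$ and $0$ at $\pm\frac32\ell e_d$. Morrey's inequality gives

$$\|\nabla v\|_{L^r(B(0,2\ell))}\gtrsim\ell^{d/r-1}=\ell^{-b}.$$

The two choices of $\sigma$ give the orders $a+b$ and $b$.

**Conclusion.** Suppose $q\kappa\ge2$. If $D=\nabla^{\rm sym}$, or if $r\le d$, then $qa\ge2$ by Section 2.1, and Lemma 8 applies to pockets. Otherwise $\kappa\in\{b,a+b\}$, and it applies to opposite tips. This completes the proof of the Theorem. ∎
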